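\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\def\ge{\geqslant}
\def\le{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Extension of morphisms of torsion Kisin modules]{Extension of morphisms of torsion Kisin modules and finite flat group schemes}
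\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Liu, a morphism between the Galois representations attached to two torsion Kisin modules of height $\le h$ comes from a morphism of the modules after multiplication by a fixed power $p^c$. We show that the best exponent is $c=h\log_p(eh)+O(h)$, where $e$ is the ramification index and the implied constant is absolute. We compute $c$ exactly if $p\nmid e$ and $h<p$. For finite flat group schemes we show that the best exponent is either $\lfloor\log_p\frac{pe}{p-1}\rfloor$ or this number plus one. Both values occur, so the upper bound $\lfloor\log_p\frac{pe}{p-1}\rfloor$ recorded in the literature fails for some wildly ramified fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$, and let $K$ be a totally ramified extension of $W[1/p]$ of degree $e$. Raynaud proved in \cite{Ra} that, if $e<p-1$, every homomorphism between the generic fibers of two finite flat commutative group schemes of $p$-power order over $\cO_K$ extends over $\cO_K$. For larger $e$ this is false, but the homomorphism extends after multiplication by a power of $p$ which depends only on $K$ (\cite{Bon}, \cite{Liu}, \cite{VZ}). This is a finite level form of Tate's theorem on $p$-divisible groups. Liu proved it for torsion Kisin modules of any height, as a step in his proof of Fontaine's conjecture on limits of torsion semi-stable representations.

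Let us state Liu's result. Fix a uniformizer $\pi$ of $K$ with Eisenstein polynomial $E\in W[u]$, and an integer $h\ge1$. Let $\fS=W[[u]]$, and let $\varphi$ be the endomorphism of $\fS$ which is the Frobenius on $W$ and sends $u$ to $u^p$. A \emph{torsion Kisin module of height $\le h$} is a finitely generated $\fS$-module $\fM$, killed by a power of $p$ and without $u$-torsion, together with a linear map $\Phi:\varphi^*\fM\to\fM$ whose cokernel is killed by $E^h$. By \cite{Fo}, the $\varphi$-module $\fM[1/u]$ is equivalent to a torsion representation of the absolute Galois group of $K_\infty=K(\pi^{1/p^\infty})$. According to \cite[Theorem 2.4.2]{Liu}, there is an integer $c\ge0$ such that
\[
p^cf(\fM)\subseteq\fN
\]
for all torsion Kisin modules $\fM,\fN$ of height $\le h$ and all morphisms of $\varphi$-modules $f:\fM[1/u]\to\fN[1/u]$. Denote the least such integer by $c(E,h)$.

\begin{problem}\label{problem}
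How does $c(E,h)$ grow with $e$ and $h$, and what is its value?
\end{problem}

It is well known that $c(E,h)=0$ if $eh<p-1$. The case $h=1$, which is that of group schemes, has received the most attention. Vasiu and Zink \cite{VZ} proved
\[
c(E,1)\le(\log_pe+\operatorname{ord}_pe+2)(\operatorname{ord}_pe+2),
\]
and they note that Liu's proof gives much larger bounds. For $p\nmid e$ they proved
\begin{equation}\label{eqn_Bon}
c(E,1)\le\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor .
\end{equation}
They quote \eqref{eqn_Bon} for all $e$ as a theorem of Bondarko \cite{Bon}. The map $\ZZ/p^n\to\mu_{p^n}$ shows that the right side cannot be lowered for cyclotomic fields. In higher weight, Li--Liu \cite{LL} and Gabber--Li \cite{GL} studied the related problem of bounding the $u$-power torsion in prismatic cohomology.

In this paper we find the growth of $c(E,h)$, including its leading coefficient, for all $p$, $E$ and $h$. Put
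\[
\ell=\Big\lfloor\log_p\frac{peh}{p-1}\Big\rfloor .
\]
This is the least integer $\ell\ge0$ with $p^\ell>eh/(p-1)$. If $eh\ge p-1$, so that $\ell\ge1$, put
\[
s=h\ell+1+\Big\lfloor\frac{h}{p-1}-\frac{p^\ell}{e}\Big\rfloor .
\]
We have $h(\ell-1)<s\le h\ell$ (Lemma \ref{gamma}).

\begin{thm*}[\ref{thm A}, \ref{thm B}, \ref{example}]
Suppose $eh\ge p-1$.
\begin{enumerate}
\item We have $s\le c(E,h)<h(\ell+3)$. In particular,
\[|c(E,h)-h\log_p(eh)|<4h.\]
\item If $p\nmid e$ and $h\le p-1$, then $c(E,h)=s$.
\item If $h=1$, then $c(E,1)\in\{\ell,\ell+1\}$. The value $\ell+1$ is taken for $E=u^e-p$ and $e=dp^n$, where $n\ge1$ and $p/2<d<p-1$.
\end{enumerate}
\end{thm*}

This answers the first half of Problem \ref{problem}. The second half is answered only in part, since we have no exact formula valid for every $E$ and $h$. For group schemes the theorem takes the following form.

\begin{cor*}[\ref{cor_groups}]
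Suppose $e\ge p-1$. Let $c_K$ be the least integer such that $p^{c_K}g$ extends over $\cO_K$ for every homomorphism $g:G_K\to H_K$, where $G,H$ are finite flat commutative group schemes of $p$-power order over $\cO_K$. Then
\[
\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor\le c_K\le
\Big\lceil\log_p\Big(2\Big\lfloor\frac{e}{p-1}\Big\rfloor\Big)\Big\rceil .
\]
The two sides differ by at most $1$. The left inequality is an equality if $p\nmid e$. It is strict for $K=W[1/p](p^{1/e})$ with $e$ as in part (3) above.
\end{cor*}

Thus \eqref{eqn_Bon} is not true for all $K$. For instance, $c_K=2$ for $K=\mathbb Q_5(5^{1/15})$, whereas \eqref{eqn_Bon} would give $c_K\le1$. We take the statement of Bondarko's bound from \cite{VZ} and have not examined its proof. The counterexample is explicit, and it does not affect the corresponding bound on special fibers (Remark \ref{rmk_special}).

The proofs study a module of finite length which measures the failure of $f$ to be integral. It carries a Frobenius $F$ and a Cartier operator $V$, in the spirit of \cite{BB}. Its annihilator $J$ satisfies $E^hJ\subseteq\varphi(J)\fS$, a relation also used in \cite{LL}. For the lower bound and the exact formula, we measure the depth of a monomial $p^mu^a$ from a fixed point of the Frobenius, so that the Frobenius multiplies depths by $p$. The same device is applied to Iwahori subgroups in \cite[Lemma 2.1]{CN}. If $p\mid e$, the relation on $J$ alone gives no bound: when $E=u^p-p$, it holds for $J=(u-p,p^N)$ for every $N$. The general upper bound therefore needs another ingredient, which is a contraction argument for the operators $F^nV^n$.

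The paper is organized as follows. Section \ref{section_defect} reduces Problem \ref{problem} to a question on modules of finite length. Section \ref{section_fixed} introduces the fixed point of the Frobenius, first numerically and then as a period. Section \ref{section_main} contains the proofs of the bounds and the counterexamples. Section \ref{section_application} gives the consequences for group schemes and for congruences between Kisin modules.

\section{Defect modules}\label{section_defect}

The prime $p$ is arbitrary, and $p=2$ is allowed. We write
\[
P=E^h,\qquad \Pi_n=P\,\varphi(P)\cdots\varphi^{n-1}(P).
\]
The ring $\fS$ is free over $\varphi(\fS)$ with basis $1,u,\dots,u^{p-1}$. Hence $\varphi^*$ is exact and faithful.

\subsection{Reduction to finite length}
Let $\fM$ be a torsion Kisin module of height $\le h$, killed by $p^N$. The ring $\fS[1/u]/p^N$ is local artinian with maximal ideal $(p)$, and $E$ is a unit in it. So $\Phi[1/u]$ is a surjection between modules of the same finite length, hence is bijective. Since $\varphi^*\fM$ has no $u$-torsion, $\Phi$ is injective. We obtain a linear map $\Psi=P\Phi^{-1}:\fM\to\varphi^*\fM$.

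A \emph{defect module} is an $\fS$-module $C$ of finite length with linear maps $\Phi:\varphi^*C\to C$ and $\Psi:C\to\varphi^*C$ such that $\Phi\Psi=P$ and $\Psi\Phi=P$. The \emph{exponent} of a module of finite length is the least $n\ge0$ such that $p^n$ kills it.

\begin{prop}\label{defect}
Every defect module is a quotient $\fM/\fN$, where $\fN\subseteq\fM$ are torsion Kisin modules of height $\le h$. Moreover, $c(E,h)$ is the supremum of the exponents of all defect modules.
\end{prop}

\begin{proof}
The construction is a variant of \cite[Lemma 2.3.4]{Ki}. Let $C$ be a defect module. Choose surjections $\beta:L_1\to\varphi^*C$ and $\alpha:L_2\to C$ from finite free modules, and put $\fL=L_1\oplus L_2$. The maps
\[
q=(\Phi\beta,\alpha):\fL\to C,\qquad q'=(\beta,\Psi\alpha):\fL\to\varphi^*C
\]
are surjective, and
\[
q\circ\diag(1,P)=\Phi q',\qquad q'\circ\diag(P,1)=\Psi q .
\]
Over a local ring, a surjection from a finite free module is the direct sum of a minimal free cover and a zero map. As $\varphi^*\fL$ and $\fL$ have the same rank, there is an isomorphism $\theta:\varphi^*\fL\to\fL$ with $q'\theta=\varphi^*q$. Equip $\fL$ with $\Phi=\diag(1,P)\theta$ and $\Psi=\theta^{-1}\diag(P,1)$. Both composites are $P$, and $q$ commutes with $\Phi$ and $\Psi$.

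Choose $N$ with $p^NC=0$. Put $\fM=\fL/p^N\fL$ and $\fN=\ker(\fM\to C)$. By exactness of $\varphi^*$ we have $\Phi(\varphi^*\fN)\subseteq\fN$ and $\Psi(\fN)\subseteq\varphi^*\fN$. Hence $P\fN\subseteq\Phi(\varphi^*\fN)$, and both $\fM$ and $\fN$ are torsion Kisin modules of height $\le h$. Taking for $f$ the identity of $\fM[1/u]=\fN[1/u]$, we see that the exponent of $C$ is at most $c(E,h)$.

Conversely, let $\fM$, $\fN$ and $f:\fM[1/u]\to\fN[1/u]$ be arbitrary. The map $f$ commutes with $\Phi$, hence with $\Psi$. So $(f(\fM)+\fN)/\fN$ is a defect module. It is killed by $p^c$ if and only if $p^cf(\fM)\subseteq\fN$.
\end{proof}

\subsection{Two families of relations}
Let $C$ be a defect module and let $J=\Ann_\fS(C)$. The ideal $J$ contains a power of $p$ and a power of $u$. We use the equations $\Psi\Phi=P$ and $\Phi\Psi=P$ separately.

\begin{lem}\label{ann}
We have $\Pi_nJ\subseteq\varphi^n(J)\fS$ for all $n\ge1$. Moreover, $u^a\in J+p\fS$ for $a=\lfloor eh/(p-1)\rfloor$.
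\end{lem}

\begin{proof}
For $g\in J$ we have $Pg=\Psi g\Phi=0$ on $\varphi^*C$. By flatness, the annihilator of $\varphi^*C$ is $\varphi(J)\fS$. This proves the case $n=1$, and the general case follows by induction. Let $(u^r)$ be the image of $J$ in $k[[u]]$. The case $n=1$ gives $eh+r\ge pr$, so $r\le a$.
\end{proof}

We have $\varphi^*C=\bigoplus_{i=0}^{p-1}u^i\otimes C$. For $x\in C$ write $\Psi(x)=\sum_iu^i\otimes x_i$, and define
\[
F(x)=\Phi(1\otimes x),\qquad V(x)=x_{p-1}.
\]
These are additive endomorphisms of $C$. For $g\in\fS$, viewed as an endomorphism of $C$, we have
\[
Fg=\varphi(g)F,\qquad gV=V\varphi(g).
\]
Put $T_n=F^nV^n$.

\begin{lem}\label{trace}
For all $n\ge0$, the following identities hold on $C$:
\begin{align}
\varphi^n(P)\,T_n&=\sum_{i=0}^{p-1}u^{ip^n}\,T_{n+1}\,u^{(p-1-i)p^n},\label{eqn_step}\\
\Pi_n&=\sum_{i=0}^{p^n-1}u^i\,T_n\,u^{p^n-1-i}.\label{eqn_trace}
\end{align}
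\end{lem}

\begin{proof}
Since $\Psi$ is linear, $x_i=V(u^{p-1-i}x)$ for $0\le i\le p-1$. So the equation $\Phi\Psi=P$ reads
\[
P=\sum_{i=0}^{p-1}u^iFVu^{p-1-i}.
\]
Composing with $F^n$ on the left and $V^n$ on the right gives \eqref{eqn_step}. Equation \eqref{eqn_trace} is trivial for $n=0$. To pass from $n$ to $n+1$, multiply it by $\varphi^n(P)$ and substitute \eqref{eqn_step}.
\end{proof}

\section{The fixed point of the Frobenius}\label{section_fixed}

\subsection{The numerical fixed point}
Let $x_0=eh/(p-1)$ be the fixed point of $x\mapsto px-eh$. Define $\gamma:\ZZ_{\ge0}\to\mathbb Q_{>0}$ by
\[
\gamma(jh+i)=p^{-j}\Big(x_0-\frac{ie}{p}\Big),\qquad j\ge0,\quad 0\le i\le h.
\]
This is consistent because $x_0-eh/p=x_0/p$. The function $\gamma$ is strictly decreasing.

\begin{lem}\label{gamma}
(1) For $m\ge0$ and $0\le i\le h$ we have
\[
p\gamma(m+i)\le\gamma(m)+e(h-i),
\]
with equality if $m=0$ or $i=h$.

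(2) If $eh\ge p-1$, then $s$ is the least $m$ with $\gamma(m)<1$, and $h(\ell-1)<s\le h\ell$.
\end{lem}

\begin{proof}
(1). We have $\gamma(m)=p\gamma(m+h)$. So the assertion says
\[
\gamma(m+i)-\gamma(m+h)\le(h-i)e/p.
\]
Now $\gamma(r)-\gamma(r+1)\le e/p$ for all $r$, with equality for $r<h$. This gives the inequality and the two cases of equality.

(2). We have $\gamma(h(\ell-1))\ge1>\gamma(h\ell)$. For $0\le i\le h$, the inequality $\gamma(h(\ell-1)+i)<1$ is equivalent to $i>h+h/(p-1)-p^\ell/e$. The formula follows.
\end{proof}

The \emph{depth} of the monomial $p^mu^a$ is
\[
\delta(m,a)=a+1-\gamma(m).
\]
Let $I$ be the ideal generated by the monomials of positive depth, that is,
\[
I=\sum_{m\ge0}p^mu^{\lfloor\gamma(m)\rfloor}\fS .
\]
The definition has the shape of Howald's formula for multiplier ideals \cite{Ho}. For $h=1$, the Kisin modules obtained from $I$ below belong to the family studied in \cite{MRT}.

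\begin{prop}\label{lower}
We have $PI\subseteq\varphi(I)\fS\subseteq I$. If $eh\ge p-1$, then $c(E,h)\ge s$.
\end{prop}

\begin{proof}
The second inclusion is clear. Put $a_m=\lfloor\gamma(m)\rfloor$. By Lemma \ref{gamma} (1) and integrality, $pa_{m+i}\le a_m+e(h-i)$. Hence
\[
p^iu^{e(h-i)}\cdot p^mu^{a_m}\in\varphi(p^{m+i}u^{a_{m+i}})\fS\qquad(0\le i\le h).
\]
As $P\in(p,u^e)^h$, the first inclusion follows.

Thus $\fS/I$ is a defect module, where $\Phi:\fS/\varphi(I)\fS\to\fS/I$ is the projection and $\Psi$ is multiplication by $P$. By Lemma \ref{gamma} (2) we have $p^s\in I\subseteq(p^s,u)$, so its exponent is $s$. We conclude by Proposition \ref{defect}.
\end{proof}

\subsection{The period}
Let $R$ be the valuation ring of a completed algebraic closure of $k((u))$, and let $A=W(R)$. This is a local ring on which $\varphi$ is bijective. We embed $\fS$ in $A$ by sending $u$ to its Teichm\"uller lift.

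The sequence $p,u$ is regular on $A$, and $A/(p,u)=R/uR\ne0$. So $-\otimes_\fS A$ is exact and faithful on modules of finite length. In particular,
\begin{equation}\label{eqn_descent}
J'A\cap\fS=J'\quad\text{for every ideal $J'\subseteq\fS$ of finite colength.}
\end{equation}

We use the standard period $\ft\in A\setminus pA$ with $\varphi(\ft)=E\ft$ (cf.\ \cite{Fo}, \cite{Liu}). It is constructed modulo successive powers of $p$. One starts with $t_0\in R$ such that $t_0^{p-1}=u^e$, and at each later step one solves an equation $x^p-u^ex=r$ in $R$.

\begin{lem}\label{period}
If $J$ is the annihilator of a defect module, then $\ft^h\in JA$.
\end{lem}

\begin{proof}
Choose $M$ with $u^M\in J$. By Lemma \ref{ann},
\[
\varphi^n\big([u^{M/p^n}]\,\ft^h\big)=u^M\Pi_n\ft^h\in\varphi^n(JA).
\]
So the class of $\ft^h$ in $A/JA$ is killed by $[u^{M/p^n}]$ for every $n$. The module $A/JA$ has a finite filtration with quotients $R/uR$. No nonzero element of $R/uR$ is killed by all the $u^{M/p^n}$. Hence the class is zero.
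\end{proof}

\begin{prop}\label{ideals}
Let $J$ be the annihilator of a defect module, and put $b=\lfloor(h-1)/(p-1)\rfloor$.
\begin{enumerate}
\item $u^a\in J+p^h\fS$ for every integer $a\ge(2h-1)e/(p-1)$.
\item $(p,E)^{hn+b}\subseteq J+\Pi_n\fS$ for every $n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn_descent} and Lemma \ref{period}, it suffices to prove both statements in $A$, with $\ft^hA$ in place of $J$.

(1). We have $[t_0]\in(\ft,p)$, so $[t_0]^{2h-1}\in(\ft^h,p^h)$. This element divides $u^a$.

(2). Put $z=\ft^{p-1}$. Then $z\equiv u^e$ modulo $p$, so $\fa:=(p,z)$ equals $(p,E)A$. For $j\ge0$ we can write
\[
\varphi^j(E)=pw_j+z^{p^j},\qquad w_j\in A .
\]
The image $x$ of $\ft$ in $W(\bar k)$ satisfies $\varphi(x)=E(0)x$, which forces $x=0$. Hence $w_j$ maps to the unit $\varphi^j(E(0))/p$ of $W(\bar k)$, and so $w_j$ is a unit. It follows that $\Pi_n$ is a unit multiple of $p^{hn}$ modulo $z\fa^{hn-1}$. Therefore
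\[
\fa^{hn}=\Pi_nA+z\fa^{hn-1}.
\]
By induction, $\fa^{hn+j}\subseteq\Pi_nA+z^{j+1}\fa^{hn-1}$ for all $j\ge0$. Finally $z^{b+1}\in\ft^hA$, because $(b+1)(p-1)\ge h$.
\end{proof}

\section{Main results}\label{section_main}

If $eh<p-1$, Lemma \ref{ann} shows that every defect module is zero. In this section we assume $eh\ge p-1$.

\subsection{}
We begin with the bounds which hold for every $E$ and $h$.

\begin{thm}\label{thm A}
We have $s\le c(E,h)<h(\ell+3)$, and $|c(E,h)-h\log_p(eh)|<4h$. If $h=1$, then
\[
\ell\le c(E,1)\le\Big\lceil\log_p\Big(2\Big\lfloor\frac e{p-1}\Big\rfloor\Big)\Big\rceil\le\ell+1 .
\]
\end{thm}

The main step is the following vanishing statement.

\begin{prop}\label{vanishing}
Let $C$ be a defect module with annihilator $J$. Suppose that $u^a\in J+p^h\fS$ for some $a\ge1$. Then $\Pi_n\in J$ whenever $p^n\ge2a$.
\end{prop}

We deduce the theorem before proving the proposition.

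\begin{proof}[Proof of Theorem \ref{thm A}]
The lower bound is Proposition \ref{lower}. Note that $s=\ell$ if $h=1$.

Let $C$ be a defect module with annihilator $J$. Since $2p^\ell>(2h-1)e/(p-1)$, Proposition \ref{ideals} (1) applies with $a=2p^\ell$. As $p^{\ell+2}\ge2a$, Proposition \ref{vanishing} gives $\Pi_{\ell+2}\in J$. By Proposition \ref{ideals} (2), the exponent of $C$ is at most $h(\ell+2)+b<h(\ell+3)$. The upper bound now follows from Proposition \ref{defect}. The comparison with $h\log_p(eh)$ follows from $s>h(\ell-1)$ and $|\ell-\log_p(eh)|\le1$.

If $h=1$, then $b=0$, and Lemma \ref{ann} allows us to take $a=\lfloor e/(p-1)\rfloor$. The same argument shows that $p^nC=0$ whenever $p^n\ge2a$. Since $a<p^\ell$, this holds for $n=\ell+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
The additive endomorphisms of $C$ form an $\fS$-bimodule, killed by $J$ on both sides. Multiplication by $p$ is the same on the two sides. Let $\cT_m$ be the sub-bimodule generated by $T_m$.

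\emph{Claim:} $p^h\cT_m\subseteq p^{2h}\cT_{m+1}$ for all $m\ge n$.

Indeed, $p^m\ge2a$ gives $u^{p^m}\in J+p^{2h}\fS$. The element $\varphi^m(P)$ is congruent modulo $u^{p^m}$ to its constant term, which has valuation $h$. Hence $\varphi^m(P)$ is a unit multiple of $p^h$ modulo $J$. Consider \eqref{eqn_step} with $m$ in place of $n$. Its left side generates $p^h\cT_m$. Each term of its right side has a factor $u^{p^m}$ on at least one side of $T_{m+1}$, so it lies in $p^{2h}\cT_{m+1}$. This proves the Claim.

By iteration, $p^h\cT_n\subseteq p^{(j+1)h}\cT_{n+j}$ for all $j\ge0$. Since a power of $p$ kills $C$, we get $p^hT_n=0$. The hypothesis on $a$ then gives
\[
u^aT_n=T_nu^a=0 .
\]
In each term of \eqref{eqn_trace}, the two exponents of $u$ add up to $p^n-1\ge2a-1$, so one of them is at least $a$. Hence every term vanishes, and $\Pi_n$ kills $C$.
\end{proof}

\subsection{}
Next we show that the lower bound is exact for tame fields and small heights.

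\begin{thm}\label{thm B}
Suppose $p\nmid e$ and $h\le p-1$. Then every defect module is killed by $I$. In particular, $c(E,h)=s$.
\end{thm}

\begin{rmk}
For $h=1$, the inequality $c(E,1)\le s$ is proved in \cite[Example 2]{VZ}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm B}]
Define $\psi:\fS\to\fS$ by
\[
\psi\Big(\sum_jc_ju^j\Big)=\sum_j\varphi^{-1}(c_{pj+p-1})u^j .
\]
Then $\psi(\varphi(g)g')=g\psi(g')$. So Lemma \ref{ann} gives $\psi(PJ)\subseteq J$ for the annihilator $J$ of any defect module.

Suppose $I\not\subseteq J$. Only finitely many monomials lie outside $J$. Among them choose $p^mu^a$ of maximal depth $\delta$. Then $\delta>0$. Put
\[
i=\min(m,h),\qquad m'=m-i,\qquad a'=p(a+1)-e(h-i)-1 .
\]
Either $m'=0$ or $i=h$. So the equality in Lemma \ref{gamma} (1) gives
\[
a'+1-\gamma(m')=p\delta>\delta .
\]
In particular $a'\ge0$, and $p^{m'}u^{a'}\in J$ by maximality. Hence $\xi=\psi(Pp^{m'}u^{a'})$ lies in $J$.

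Write $E=u^e+pw$ with $w\in W[u]$ and $w(0)\in W^\times$, and write $w^j=\sum_rw_{j,r}u^r$. Then $\xi$ is the sum of the terms
\[
\binom hj\varphi^{-1}(w_{j,r})\,p^{m'+j}u^{a''},\qquad p(a''+1)=a'+1+e(h-j)+r,
\]
over those $0\le j\le h$ and $r\ge0$ for which $a''$ is an integer. By Lemma \ref{gamma} (1),
\[
p\,\delta(m'+j,a'')\ge a'+1+r-\gamma(m')=p\delta+r .
\]
So the terms with $r>0$ lie in $J$. For $r=0$, integrality of $a''$ means $p\mid e(i-j)$. By our assumptions this forces $j=i$, and the corresponding term is
\[
\binom hi\varphi^{-1}(w(0))^i\,p^mu^a .
\]
Its coefficient is a unit because $h<p$. Thus $p^mu^a\in J$, a contradiction.

As $p^s\in I$, the last assertion follows from Propositions \ref{defect} and \ref{lower}.
\end{proof}

\subsection{}
The condition $p\nmid e$ cannot be removed from Theorem \ref{thm B}, even for $h=1$.

\begin{prop}\label{example}
Let $d,n$ be integers with $p/2<d<p-1$ and $n\ge1$. Let $h=1$, $e=dp^n$ and $E=u^e-p$. Then $\ell=n$ and $c(E,1)=n+1$.
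\end{prop}

\begin{proof}
We have $p^{n-1}<e/(p-1)<p^n$, so $\ell=n$. By Theorem \ref{thm A} and Proposition \ref{defect}, it suffices to construct a defect module of exponent $n+1$.

For $0\le j\le n$ put $\cO_j=\fS/(u^{dp^j}-p)$. This is a discrete valuation ring with uniformizer $u$. For $j<n$ we have $\varphi^*\cO_j=\cO_{j+1}$, and the image of $E$ in $\cO_j$ is $p^{p^{n-j}}-p$. The image of $E$ in $\cO_n$ is zero.

Let $C_{-1}=\fS/(p,u)$. Then $\varphi^*C_{-1}=\fS/(p,u^p)$, and we denote its generator by $\varepsilon$. Let
\[
C_0=(\cO_0/u^{3d-p})\,x\oplus(\cO_0/u^{p-d})\,y .
\]
On $C_0$ we have $p=u^d$. Since $p-d<d<3d-p<2d$, we get
\[
py=0,\qquad px\ne0,\qquad p^2x=0 .
\]
In particular, $E$ acts on $C_0$ as $-p$.

\emph{Claim:} the formulas
\[
\Phi(\varepsilon)=u^{2d-p}x+y,\qquad \Psi(x)=-u^{p-d}\varepsilon,\qquad\Psi(y)=u^d\varepsilon
\]
define linear maps $\Phi:\varphi^*C_{-1}\to C_0$ and $\Psi:C_0\to\varphi^*C_{-1}$, and both composites are $E$.

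The element $u^{2d-p}x+y$ is killed by $u^d=p$, hence also by $u^p$. So $\Phi$ is well defined. The element $u^{p-d}\varepsilon$ is killed by the ideal $(p,u^d)$, which contains the annihilator $(u^d-p,u^{3d-p})$ of $x$. The element $u^d\varepsilon$ is killed by $(p,u^{p-d})$, which is the annihilator of $y$. So $\Psi$ is well defined. Finally,
\begin{align*}
\Phi\Psi(x)&=-u^dx-u^{p-d}y=-px=Ex,\\
\Phi\Psi(y)&=u^{3d-p}x+u^dy=0=Ey,\\
\Psi\Phi(\varepsilon)&=-u^d\varepsilon+u^d\varepsilon=0=E\varepsilon .
\end{align*}
This proves the Claim.

We now define $\cO_j$-modules $C_j$ for $1\le j\le n-1$ by induction. Write $\varphi^*C_{j-1}=\bigoplus_i\cO_j/u^{r_i}$, and put
\[
C_j=\bigoplus_i\cO_j/pu^{r_i}.
\]
Let $\Psi:C_j\to\varphi^*C_{j-1}$ be the projection. Let $\Phi:\varphi^*C_{j-1}\to C_j$ be multiplication by $E$, which is well defined because $E\in p\cO_j$. Both composites are $E$. The functor $\varphi^*$ preserves exponents, so $C_j$ has exponent $j+2$.

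Let $C=\bigoplus_{j=-1}^{n-1}C_j$. Complete the maps above by setting $\Psi=0$ on $C_{-1}$ and $\Phi=0$ on $\varphi^*C_{n-1}$. These two modules are killed by $E$, the second because it is an $\cO_n$-module. Hence $C$ is a defect module, and its exponent is $n+1$.
\end{proof}

\section{Application to group schemes and congruences}\label{section_application}

In this section, a group scheme means a finite flat commutative group scheme of $p$-power order over $\cO_K$. We use the Breuil--Kisin classification (\cite{Ki}, and \cite{Lau} for all $p$), in the form stated in \cite[Theorem 3 and Proposition 1]{VZ}:
\begin{itemize}
\item there is a $\ZZ_p$-linear anti-equivalence $\mathbb B$ from group schemes to torsion Kisin modules of height $\le1$;
\item a homomorphism $f$ is an isomorphism on generic fibers if and only if $\mathbb B(f)$ is injective and its cokernel is killed by a power of $u$.
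\end{itemize}
In \cite{VZ} the modules are required to have projective dimension at most one. For finitely generated modules killed by a power of $p$, this is equivalent to the absence of $u$-torsion, by the Auslander--Buchsbaum formula.

\begin{cor}\label{cor_groups}
We have $c_K=c(E,1)$. Hence, if $e\ge p-1$,
\[
\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor\le c_K\le
\Big\lceil\log_p\Big(2\Big\lfloor\frac{e}{p-1}\Big\rfloor\Big)\Big\rceil .
\]
The left inequality is an equality if $p\nmid e$. It is strict if $K=W[1/p](p^{1/e})$ with $e$ as in Proposition \ref{example}.
\end{cor}

\begin{proof}
Let $c\ge0$. Let $f:G\to H$ be an isomorphism on generic fibers, and regard $\mathbb B(H)$ as a submodule of $\mathbb B(G)$. Then $p^cf_K^{-1}$ extends over $\cO_K$ if and only if there is $f':H\to G$ with $f'f=p^c$. This holds if and only if $p^c$ kills the defect module $\mathbb B(G)/\mathbb B(H)$. By Proposition \ref{defect}, every defect module arises in this way. Hence $c_K\ge c(E,1)$.

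Conversely, let $g:G_K\to H_K$ be any homomorphism. Let $\Gamma\subseteq G\times H$ be the schematic closure of its graph. The projection $f:\Gamma\to G$ is an isomorphism on generic fibers, so $p^{c(E,1)}f_K^{-1}$ extends to a homomorphism $G\to\Gamma$. Its composite with $\Gamma\to H$ extends $p^{c(E,1)}g$. Hence $c_K\le c(E,1)$.

The other statements follow from Theorems \ref{thm A} and \ref{thm B} and Proposition \ref{example}.
\end{proof}

\begin{rmk}\label{rmk_special}
The extra factor of $p$ in Proposition \ref{example} disappears modulo $u$. More precisely, $p^{h\ell}\in J+u\fS$ for the annihilator $J$ of any defect module $C$.

To see this, write $J+u\fS=(p^r,u)$ and choose $u^M\in J$. By Lemma \ref{ann}, $u^M\Pi_n\in(p^r,u^{p^n})$. For $n\ge\ell$, the Newton polygon of $\Pi_n$ has a vertex at $(x_0(p^{n-\ell}-1),\,h\ell)$. As $x_0<p^\ell$, the first coordinate is less than $p^n-M$ for large $n$. So $r\le h\ell$.

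Thus $p^{h\ell}$ kills $C/uC$ and $C[u]$. If $C=\fM/\fN$, these are the cokernel and the kernel of $\fN/u\fN\to\fM/u\fM$. For $h=1$ this is, up to a Frobenius twist, the map on Dieudonn\'e modules of the special fibers.
\end{rmk}

The last application concerns finite free $\fS$-modules $\fM$ with a map $\Phi:\varphi^*\fM\to\fM$ whose cokernel is killed by $E^h$. By \cite{Ki}, every Galois stable lattice in a semi-stable representation with Hodge--Tate weights in $[0,h]$ comes from such a module after restriction to $K_\infty$.

\begin{cor}
Let $\fM,\fN$ be two such modules. Put $c=c(E,h)$, so that $c<h(\log_p(eh)+4)$, and let $n>c$. If the associated representations of the absolute Galois group of $K_\infty$ are isomorphic modulo $p^n$, then $\fM/p^{n-c}\fM\cong\fN/p^{n-c}\fN$ as Kisin modules.
\end{cor}

\begin{proof}
By \cite{Fo}, there is an isomorphism $f:(\fM/p^n\fM)[1/u]\to(\fN/p^n\fN)[1/u]$ of $\varphi$-modules. In bases of $\fM$ and $\fN$, the entries of $f$ and $f^{-1}$ are Laurent series over $W/p^n$. By the definition of $c$, their polar coefficients are killed by $p^c$, hence are divisible by $p^{n-c}$. So $f$ and $f^{-1}$ have no poles modulo $p^{n-c}$.
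\end{proof}

\end{document}
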